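\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\Eb}{\overline{\mathbf E}}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\uZ}{\underline Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\bb}{\mathsf b}
\newcommand{\sk}{\mathfrak s}
\newcommand{\Var}{\operatorname{Var}}
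\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Pinning by branching for the parabolic Anderson model\\ on metric graphs and recurrent metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that branching of the underlying space destroys the KPZ behavior of the parabolic Anderson model with space-time white noise. On a metric graph with at least three infinite rays, the quenched Lyapunov exponent is strictly larger than its value $-\beta^4/24$ on the line. The polymer stays at bounded distance from the junction, and $\log u(t,x)$ has Gaussian fluctuations of order $t^{1/2}$ instead of $t^{1/3}$. This holds for every $\beta>0$, every finite junction and every bounded potential with compact support, however repulsive. It fails with two rays. The same conclusions hold for any unbounded recurrent metric measure space, such as the Sierpi\'nski gasket, once enough copies are glued at a point. The number of copies needed does not depend on $\beta$.
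\end{abstract}

\tableofcontents

\section{Introduction}

Baudoin, Chen, Huang, Ouyang, Tindel and Wang \cite{BCH} began the study of the parabolic Anderson model on recurrent metric measure spaces, in order to understand how geometry and disorder interact. Their main examples are metric graphs and fractals. We consider the model
\begin{equation}\label{pam}
\partial_tu=\mathcal Lu+Vu+\beta u\,\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
in the It\^o sense, where $\dot W$ is a space-time white noise and $V$ is a bounded deterministic potential. On a metric graph, $\mathcal L=\frac12\partial_x^2$ with Kirchhoff conditions at the vertices.

The estimates of \cite{BCH}, and the recent sharp ones of \cite{BCCK}, concern the moments of $u$. Their exponents depend on the space only through its Hausdorff dimension $d_h$ and walk dimension $d_w$. The same is true of the order of the free energy of polymers on strongly recurrent graphs \cite{KKN}; see also \cite{CSZ}. Moments, however, are carried by rare peaks. A typical realization is described by $\log u$ and by the polymer, and here much less is known. On the line, the logarithm of the fundamental solution is $-\beta^4t/24$ plus a Tracy--Widom fluctuation of order $t^{1/3}$ \cite{ACQ}. One may expect this to persist whenever $d_h=1$ and $d_w=2$, and more generally that the two dimensions determine the universality class. We prove that they do not.

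Let $\gamma$ be the quenched Lyapunov exponent, and let $\Q_{t,x}$ be the polymer measure on paths $\omega$ with $\omega_t=x$ whose partition function is $u(t,x)$. Both are defined in Section \ref{sec:prelim}.

\begin{defn}
The model \eqref{pam} is \emph{pinned} if there is $\sigma>0$ such that the following holds for every point $x$ and every bounded $u_0\ge0$ which is not almost everywhere zero.
\begin{enumerate}
\item[(i)] As $t\to\infty$, we have $\E\log u(t,x)=\gamma t+O(1)$, $\Var\log u(t,x)\sim\sigma^2t$, and
\[
\frac{\log u(t,x)-\gamma t}{\sqrt t}\Longrightarrow\mathcal N(0,\sigma^2).
\]
\item[(ii)] There are $c,C>0$ such that $\E\,\Q_{t,x}(d(\omega_r,x)>R)\le Ce^{-cR}$ for all $R>0$ and all $C\le r\le t-C$.
\end{enumerate}
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:graph}
Let $\G$ be a connected metric graph with finitely many edges, at least three of which are infinite rays. For every $\beta>0$ and every bounded $V$ with compact support,
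\[
\gamma>-\frac{\beta^4}{24},
\]
and the model is pinned.
\end{thm}

The line shows that three cannot be replaced by two. The theorem is already new for three half-lines joined at a point, with $V=0$. There the diffusion is null recurrent, $\mathcal L$ has no bound state, and the integer moments of $u$ are at most those on the line (Remark \ref{rem:moments}). The polymer is nevertheless bound to the vertex, and no finite barrier placed around the vertex can free it.

The phenomenon occurs for every pair $(d_h,d_w)$. Given a space $X$ and $o\in X$, let $X^{(k)}$ be the \emph{bouquet} of $k$ copies of $X$ glued at $o$. It has the same dimensions as $X$.

\begin{thm}\label{thm:bouquet}
Let $X$ satisfy Assumption \ref{ass}, and let $V=0$. There is $k_0$, depending only on the constants in that assumption, such that for all $k\ge k_0$, $o\in X$ and $\beta>0$ we have $\gamma(X^{(k)})>\gamma(X)$, and the model on $X^{(k)}$ is pinned.
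\end{thm}

For the half-line, Theorem \ref{thm:graph} gives the optimal value $k_0=3$. We do not determine the optimal value for any fractal. In bounded domains, which are the setting of \cite{BCH}, a single branch point changes the leading order of the quenched exponent at low temperature.

\begin{cor}\label{cor:bounded}
Let $U$ be a bounded connected open subset of a metric graph, and consider \eqref{pam} in $U$ with Dirichlet conditions, $V=0$ and $u_0=1$. For $x\in U$, the quantity
\[
\liminf_{\beta\to\infty}\ \beta^{-4}\liminf_{t\to\infty}\frac{\E\log u(t,x)}t
\]
is larger than $-1/24$ if $U$ contains a vertex of degree at least three. It is at most $-1/24$ if $U$ is an interval.
\end{cor}

The closest earlier results concern pinning by an attractive potential. On the half-line, Kardar \cite{Kardar} predicted that the attraction must exceed a positive threshold; see \cite{IMS} for the KPZ equation. For solvable last passage percolation in the plane, Basu, Sidoravicius and Sly \cite{BSS} proved that an arbitrarily weak attractive line pins the geodesic. Ginsburg \cite{Gin} showed for discrete half-space polymers that a gain in free energy implies localization and a central limit theorem. Theorem \ref{thm:criterion} below is a criterion of this type for recurrent spaces, with a different proof. Gluing many half-planes is also known to create order in critical Ising and percolation models \cite{DGT}.

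We now explain the proof of Theorem \ref{thm:graph}. Run a polymer of length $T$ on the line formed by two of the rays, and place the junction at a position $a$. An excursion from $a$ of duration $\tau$ can be replaced by an excursion into the third ray, where the noise is independent. With probability $\theta>0$ the replacement has weight $e^{\tau^{1/3}}$, after centering. An entropy inequality shows that this gains $\theta\sum\tau^{1/3}$, whatever the weights of the discarded excursions. Summed over $a$, each dyadic scale of $\tau$ contributes an amount of order $T$, so the total gain is of order $T\log T$. The junction and the potential cost a constant per visit, hence $O(T)$ in total. The logarithm is the reason why no repulsion is strong enough.

The idea of averaging over the position of a defect and adding gains over scales comes from \cite{BSS}. We use fractional moments and coarse-graining as in \cite{Lacoin,KKN}. Lower tails are controlled by the Gaussian convexity theorem of W.-K.~Chen \cite{Chen}, which was applied to polymers in \cite{LX}.

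Section \ref{sec:prelim} contains the setting and local estimates. Section \ref{sec:line} treats the line and the half-line, and Section \ref{sec:gap} proves that $\gamma>-\beta^4/24$. In Section \ref{sec:pin} we derive pinning from such a gap. Section \ref{sec:bouquet} deals with bouquets.

\section{Preliminaries}\label{sec:prelim}

\subsection{Recurrent spaces, metric graphs and bouquets}

\begin{assump}\label{ass}
The space $(X,d,\mu)$ is unbounded, complete, locally compact and geodesic, and $\mu(B(x,r))\asymp r^{d_h}$. The operator $\mathcal L$ generates a conservative, strongly local, regular Dirichlet form with a continuous heat kernel. For all $t>0$ this kernel is bounded above and below, with different constants, by
\[
C\,t^{-d_h/d_w}\exp\Big(-c\big(d(x,y)^{d_w}/t\big)^{1/(d_w-1)}\Big),
\]
where $d_w\ge2$ and $d_h<d_w$.
\end{assump}

We use three standard consequences \cite[Section 3]{Barlow}. The diffusion hits points. For all small $\eta>0$,
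\begin{equation}\label{holder}
|p_t(x,z)-p_t(x',z)|\le Ct^{-(d_h+\eta)/d_w}d(x,x')^\eta .
\end{equation}
Finally,
\begin{equation}\label{exit}
\PP_x\Big(\sup_{r\le t}d(\omega_r,x)\ge Rt^{1/d_w}\Big)\le Ce^{-cR}.
\end{equation}
For bounded times, the kernel $p^V_t$ of $\mathcal L+V$ obeys the same two-sided bounds, and also \eqref{holder} by Duhamel's formula.

Replacing $d,\mu,t$ by $d/r,\ \mu/r^{d_h},\ t/r^{d_w}$ preserves Assumption \ref{ass} with its constants, and turns $\beta^2$ into $\beta^2r^{d_w-d_h}$. \emph{From now on we take $\beta=1$.} Adding a constant to $V$ adds the same constant to $\gamma$ and does not affect pinning.

The graphs of Theorem \ref{thm:graph} satisfy Assumption \ref{ass} with $d_h=1$ and $d_w=2$; see \cite{Hae}. After inserting vertices of degree two, we may assume that $V$ vanishes on the rays. For $x$ on a ray, $|x|$ is its distance to the origin of that ray.

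The bouquet $X^{(k)}$ carries the path metric, the sum of the measures and the sum of the Dirichlet forms, restricted to functions which are continuous at $o$. Let $p^0$ be the kernel of $X$ killed at $o$. A function on $X^{(k)}$ is the sum of its average over the copies and a remainder which vanishes at $o$. Therefore the kernel from $x$ in copy $i$ to $y$ in copy $j$ is
\begin{equation}\label{bouquet}
p^0_t(x,y)1_{i=j}+\tfrac1k(p_t-p_t^0)(x,y).
\end{equation}

\begin{lem}\label{lem:bouquet}
If $X$ satisfies Assumption \ref{ass}, then so does $X^{(k)}$, with the same $d_h$ and $d_w$.
\end{lem}

\begin{proof}
Only the kernel bounds for $i\ne j$ need a proof. With $\tau$ the hitting time of $o$, we have $(p_t-p^0_t)(x,y)=\E_x[p_{t-\tau}(o,y);\tau<t]$. By symmetry assume $d(o,y)\ge d(o,x)$. The upper bound follows from $p_t-p_t^0\le\min(p_t(x,y),\sup_{r\le t}p_r(o,y))$. The lower bound follows from
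\begin{equation}\label{hit}
(p_t-p^0_t)(x,y)\ge\PP_x(\tau\le t/2)\inf_{t/2\le r\le t}p_r(o,y),\qquad
\PP_x(\tau\le t/2)\ge\frac{\int_0^{t/2}p_r(x,o)dr}{\int_0^{t/2}p_r(o,o)dr}.\qedhere
\end{equation}
\end{proof}

\subsection{Partition functions}

Let $\nu^{x,y}_{s,t}$ be the measure on paths from $(s,x)$ to $(t,y)$ whose finite-dimensional densities are products of $p^V$. Let $\nu$ be a mixture of these measures, possibly restricted to a set of paths. Its partition function $Z[\nu]$ is the Wiener chaos series whose kernels are the finite-dimensional densities of $\nu$. If $(e_j)$ is an orthonormal basis of bounded functions and $m_j(\omega)=\int e_j(r,\omega_r)dr$, then conditioning on $W(e_1),\dots,W(e_n)$ gives
\begin{equation}\label{gmc}
Z[\nu]=\lim_{n\to\infty}\int\exp\Big(\sum_{j\le n}\big(W(e_j)m_j-\tfrac12m_j^2\big)\Big)d\nu\qquad\text{in }L^2 .
\end{equation}
Thus $A\mapsto Z[\nu|_A]$ defines a random measure with mean $\nu$, which factorizes over consecutive time intervals. After normalization it is the polymer measure. This is the construction of \cite{AKQ,QRV}. It needs only the second moment bound proved in Lemma \ref{lem:local}.

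We write $Z_{s,t}(x,y)=Z[\nu_{s,t}^{x,y}]$, and $Z_{s,t}(x,y;G)$ for the integral of a path functional $G$ against the corresponding random measure. The solution of \eqref{pam} is $u(t,x)=\int u_0(y)Z_{0,t}(y,x)\mu(dy)$.

For a positive random variable $U$, set $\Phi_q(U)=q^{-1}\log\E U^q$ and $\Phi_0(U)=\E\log U$.

\begin{lem}\label{lem:chen}
Let $U=Z[\nu]\in L^2$ with $\nu\neq0$. If $q_0<q_1<q_2\le2$ and $q_1>0$, then
\[
\Phi_{q_0}(U)\ge\Phi_{q_1}(U)-\frac{q_1-q_0}{q_2-q_1}\big(\Phi_{q_2}(U)-\Phi_{q_1}(U)\big).
\]
\end{lem}

\begin{proof}
By \cite[Theorem 1]{Chen}, $q\mapsto\Phi_q(e^F)$ is convex on $\R$ when $F$ is a convex Lipschitz function of a Gaussian vector. This applies to the approximations in \eqref{gmc}. Their positive moments of order at most two converge, and Fatou's lemma handles $q_0<0$. The case $q_0=0$ follows because $\Phi_q$ increases with $q$.
\end{proof}

\begin{lem}\label{lem:local}
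The kernel $Z_{0,h}$ has a positive continuous version. For $m,R\ge1$, $h\in[\frac14,R]$ and sets $I,J$ of diameter at most $R$,
\[
\E\exp\Big(m\sup_{I\times J}|\log Z_{0,h}|\Big)\le\exp\big(C_{m,R}(1+d(I,J)^2)\big).
\]
\end{lem}

\begin{proof}
Put $a=d_h/d_w<1$. Since $(p^V_r)^2\le Cr^{-a}p_r^V$, the $n$-th chaos of $Z_{0,h}(x,y)$ has second moment at most $C^{n+1}/\Gamma((n+1)(1-a))$. By hypercontractivity, all moments of $Z_{0,h}(x,y)$ are bounded. Using \eqref{holder} in the first or last factor of the chaos kernels, we find in the same way that $Z_{0,h}$ is H\"older continuous in every $L^m$, with an exponent independent of $m$.

Lemma \ref{lem:chen} with $(q_0,q_1,q_2)=(-m,1,2)$ and the lower heat kernel bound give $\|1/Z_{0,h}(x,y)\|_m\le e^{C_m(1+d(x,y)^2)}$. Hence $1/Z_{0,h}$ is H\"older continuous in $L^m$ on $I\times J$, with a constant of the same form. Apply Kolmogorov's criterion to $Z_{0,h}$ and $1/Z_{0,h}$.
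\end{proof}

We often use two forms of Jensen's inequality. For a measure $\pi$ and a positive random field $G$,
\begin{equation}\label{jensen}
\E\log\int G\,d\pi\ge\log\int e^{\E\log G}d\pi .
\end{equation}
For independent positive fields $G,G'$, a set $I$ of measure one and $q\in[0,1]$,
\begin{equation}\label{concat}
\Phi_q\Big(\int_IGG'\Big)\ge\inf_{y\in I}\big[\Phi_q(G(y))+\Phi_q(G'(y))\big].
\end{equation}

\subsection{The quenched Lyapunov exponent}

For a compact set $S$ with $\mu(S)\ge1$, define
\[
\uZ_{s,t}=\inf_{S\times S}Z_{s,t},\qquad F_{s,t}=\log\int_S\int_SZ_{s,t},
\]
with $\uZ_{s,s}=1$ and $F_{s,s}=\log\mu(S)$. Then
\[
\uZ_{s,t}\ge\uZ_{s,r}\uZ_{r,t},\qquad\uZ_{s,t}\le e^{F_{s,t}}\le\frac{\uZ_{s-1,t+1}}{\uZ_{s-1,s}\uZ_{t,t+1}} .
\]
By superadditivity and Lemma \ref{lem:local},
\begin{equation}\label{gamma}
\gamma:=\sup_n\frac{\E\log\uZ_{0,n}}n=\lim_{t\to\infty}\frac{\E F_{0,t}}t\quad\text{is finite, and}\quad\E F_{0,n}\le\gamma n+C .
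\end{equation}
When $S$ grows, $\uZ$ decreases and $F$ increases. Hence $\gamma$ does not depend on $S$.

\section{Estimates on the line and on the half-line}\label{sec:line}

In Sections \ref{sec:line} and \ref{sec:gap} \emph{we add the constant $1/24$ to the potential}. The letter $Z$ refers to the line, $g_t$ is the Gaussian kernel, and $\zeta_t=\log Z_{0,t}(0,0)$. We use the following known facts.

\begin{enumerate}
\item[(L1)] Shear the paths from $(0,0)$ to $(t,0)$ into paths from $(0,x)$ to $(t,y)$, and multiply their random measure by $e^{-(x-y)^2/2t}$. The result has the law of the random measure from $(0,x)$ to $(t,y)$. This is the shear invariance of the noise and of the Brownian bridge.
\item[(L2)] As $t\to\infty$, $t^{-1/3}\zeta_t$ converges in law to a multiple $\chi$ of a GUE Tracy--Widom variable \cite{ACQ}. In particular $\E\chi<0$, and $\chi$ is unbounded above. Moreover $\sup_{t\ge1}\E\exp(\lambda t^{-1/3}|\zeta_t|)<\infty$ for every $\lambda$, by \cite[Theorem 1.1]{CG1} and \cite[Theorem 1.11]{CG2}.
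\item[(L3)] If $\bb$ is a two-sided standard Brownian motion independent of the noise, then the increments of $y\mapsto\log\int Z_{t,T}(y,z)e^{\bb(z)}dz$ are those of a two-sided standard Brownian motion \cite{BG,FQ}.
\end{enumerate}

\subsection{Coarse-graining}

Fix $\lambda>0$ and $\varepsilon\in(0,1]$. For $s>0$ put $q=\lambda s^{-1/3}$ and $w=\varepsilon s^{2/3}$. Divide $\R$ into cells of length $w$, with an arbitrary offset, and let $\iota_i$ be the index of the cell containing $\omega_{is}$.

\begin{lem}\label{lem:cg}
For $s\ge s_0(\lambda,\varepsilon)$ there are numbers $b_l\le C_{\lambda,\varepsilon}\,e^{-\lambda\varepsilon^2l^2/6}$, $l\in\mathbb Z$, with the following property. Let $\phi:\mathbb Z\to\R$ and $G=\exp\sum_{i=1}^n\phi(\iota_i-\iota_{i-1})$. Let $U$ be either $Z_{0,ns}(0,0;G)$ or $\int_0^1dx\int dy\,Z_{0,ns}(x,y;G)$. Then
\[
\E U^q\le2\Big(\sum_lb_le^{q\phi(l)}\Big)^n .
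\]
Moreover, $\lambda$ and $\varepsilon$ can be chosen so that $\sup_{s\ge s_0}b_0<1$.
\end{lem}

\begin{proof}
Let $\widehat Z$ be the conditional expectation of $Z_{0,s}$ given the noise in $[1,s-1]$. Set $b_l=\E(w\sup_{I\times J}\widehat Z)^q$, where $I$ is a cell and $J=I+lw$. Take $s_0$ so large that $q\le1$ and $w\ge2$. By Jensen's inequality we may replace $Z$ by $\widehat Z$ in each of the $n$ time blocks. Decompose according to $(\iota_i)$, and use independence and the subadditivity of $z\mapsto z^q$. This gives the bound on $\E U^q$.

To estimate $b_l$, let $v=w^{3/2}$ and let $c_I,c_J$ be the centers of the cells. For $x\in I$ and $z\in\R$, (L1) and (L2) give
\[
g_1(x-z)\le\exp\Big(\frac{w^2}{4v}-\frac{(z-c_I)^2}{2v}\Big)\le\exp\big(Cw^{1/2}+\E\log Z_{1-v,1}(c_I,z)\big).
\]
The same holds at the other end. By \eqref{jensen},
\[
\sup_{I\times J}\widehat Z\le e^{Cw^{1/2}}\exp\E\big[\log Z_{1-v,s-1+v}(c_I,c_J)\,\big|\,\text{noise in }[1,s-1]\big].
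\]
Put $s'=s-2+2v\le3s$. By Jensen's inequality and (L1),
\[
b_l\le w^q\exp\big(C\lambda\varepsilon^{1/2}-\lambda\varepsilon^2l^2/6\big)\,\E e^{q\zeta_{s'}},
\]
with $C$ universal. As $s\to\infty$, we have $w^q\to1$ and $\E e^{q\zeta_{s'}}\to\E\exp(\lambda(1+2\varepsilon^{3/2})^{1/3}\chi)$. For the last assertion, choose $\lambda$ with $\E e^{\lambda\chi}<1$, and then take $\varepsilon$ small.
\end{proof}

\subsection{The polymer with Brownian terminal data}

Let $T$ be a large power of two and let $\bb$ be as in (L3). Let $\Q$ be the polymer measure on $[0,T]$ with partition function
\[
\cU=\int_0^1dx\int dy\,Z_{0,T}(x,y)e^{\bb(y)} .
\]
Write $\Eb=\E\,\Q$ and $\bb^*(y)=\sup_{|y'-y|\le1}|\bb(y')|$.

\begin{lem}\label{lem:ref}
There are constants $c,C,\varepsilon,s_0$, independent of $T$, such that the following holds.
\begin{enumerate}
\item[(i)] $\E\log\cU\ge-CT^{1/3}$, $\Eb\,\bb^*(\omega_T)\le CT^{1/3}$, and $\Eb\,\omega_t^2\le CT^{4/3}$ for $s_0\le t\le T$.
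\item[(ii)] If $s\in[s_0,T/C]$ is a power of two and $w=\varepsilon s^{2/3}$, then
\[
\sum_{0\le i<T/s}\Eb\min\big(|\omega_{(i+1)s}-\omega_{is}|,w\big)\ge cw\,T/s .
\]
\item[(iii)] Let $[t,t+h]\subset[0,T]$ with $1\le h\le3$, and let $\osc$ be the oscillation of $\omega$ on this window. Then $\Eb\osc^m\le C_m$ for all $m$. If a random field $\Theta(x)$ depends only on the noise in the window and on an independent auxiliary noise, then $\Eb\,\Theta(\omega_t)^2\le C\sup_x\|\Theta(x)\|_8^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For the first bound, restrict $y$ to $[0,1]$ and use \eqref{jensen}, (L1) and (L2). By (L3), $\omega_t$ has the same annealed law as the endpoint of the polymer with horizon $t$. So it suffices to treat the endpoint, for a real horizon $t\ge s_0$. Jensen's inequality under $\Q$ gives
\[
\log\cU+\Q\big[\bb^*(\omega_t)+\omega_t^2/8t\big]\le\log\int_0^1dx\int dy\,Z_{0,t}(x,y)e^{2\bb^*(y)+y^2/8t}.
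\]
Apply Lemma \ref{lem:cg} conditionally on $\bb$, with $n=\lambda=\varepsilon=1$, $s=t$ and cells $[lw,(l+1)w)$. Take for $\phi(l)$ the supremum of $2\bb^*(y)+y^2/8t$ over the $l$-th cell. Since $q^2w=1$, we have $\E e^{q\phi(l)}\le\exp((|l|+1)^2/8+C(|l|+1))$, which is summable against $b_l$. Thus the right-hand side has expectation at most $Ct^{1/3}$.

(ii) Choose $\lambda,\varepsilon$ as in the last assertion of Lemma \ref{lem:cg}. Let $n=T/s$ and $\phi(l)=-As^{1/3}1_{l\ne0}$, with $A$ so large that $\sum_lb_le^{q\phi(l)}\le e^{-c}$. Let $\mathcal N$ be the number of $i$ with $\iota_i\ne\iota_{i-1}$. By Jensen's inequality and Lemma \ref{lem:cg},
\[
\E\log\cU-\Eb\,\bb(\omega_T)-As^{1/3}\,\Eb\mathcal N\le\E\log U\le\lambda^{-1}s^{1/3}(\log2-cn).
\]
By (i), $\Eb\mathcal N\ge c'n-Cn^{1/3}\ge c'n/2$ for large $n$. Now average over a uniform offset. Two points at distance $r$ lie in different cells with probability $\min(r/w,1)$.

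(iii) Let $f_-(x)$ and $f_+(y)$ be the partition functions before and after the window. Set
\[
\Lambda=\iint f_-(x)g_h(x-y)f_+(y)\,dx\,dy,\qquad\pi(dx,dy)=\Lambda^{-1}f_-(x)g_h(x-y)f_+(y)\,dx\,dy,
\]
and $U=\int Z_{t,t+h}/g_h\,d\pi$. Condition on $f_\pm$. By Jensen's inequality and (L1), $\E U^{-1}\le C$. For a nonnegative functional $G$ of the path and noise in the window, the Cauchy--Schwarz inequality then gives
\[
\E\,\Q[G]=\E\Big[U^{-1}\!\int\frac{Z_{t,t+h}(x,y;G)}{g_h(x-y)}d\pi\Big]\le C\Big(\int\frac{\E Z_{t,t+h}(x,y;G^2)}{g_h(x-y)}d\pi\Big)^{1/2}.
\]
For $G=\Theta(\omega_t)^2$ the last integrand is at most $C\|\Theta(x)\|_8^4$, which proves the second claim. For $G=\osc^m$ it is at most $C(1+|x-y|)^{2m}$.

It remains to bound the moments of $y-x$ under $\E\pi$. Its density is $\varphi(r)g_h(r)$, where $\varphi(r)=\E[\Lambda^{-1}\int f_-(x)f_+(x+r)dx]$. By (L3), $\log f_+$ has Brownian increments and is independent of $f_-$. By the Cameron--Martin formula, multiplication by $f_+(x+r)/f_+(x+r')$ produces a factor $e^{|r-r'|/2}$ and shifts $\log f_+$ by a function of oscillation $|r-r'|$. This shift changes $f_+(x+r')/\Lambda$ by a factor at most $e^{|r-r'|}$. Hence $\varphi(r)\le e^{3|r-r'|/2}\varphi(r')$. Since $\int\varphi g_h=1$, we get $\varphi(r)\le Ce^{3|r|/2}$.
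\end{proof}

\subsection{The half-line}

Let $D$ be the kernel of paths which stay in $(0,\infty)$.

\begin{lem}\label{lem:half}
There are $\kappa\ge1$, $\theta\in(0,1)$ and $C$ with the following properties.
\begin{enumerate}
\item[(i)] For $z,z'\ge\kappa$ and $t\ge1$, $\ \E\log D_{0,t}(z,z')\ge-C(t^{1/3}+(z-z')^2/t)$.
\item[(ii)] Let $J_1=[\kappa,\kappa+1]$, $\sA(\tau)=\int_{J_1}\int_{J_1}D_{0,\tau}$ and $\sA(0)=1$. For all $\tau\in\{0,\frac12,1,\frac32,\dots\}$,
\[
\PP\big(\log\sA(\tau)\ge\tau^{1/3}-C\big)\ge\theta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\step{Step 1: Transversal fluctuations.}
Let $\Q'$ be the polymer from $(0,0)$ to $(t,0)$, with $t\ge s_0$. For $s=2^{-j}t\ge s_0$, use Lemma \ref{lem:cg} with $\lambda=\varepsilon=1$ and $\phi(l)=s^{1/3}l^2/8$. Together with Jensen's inequality and $\E\zeta_t\ge-Ct^{1/3}$, it gives
\[
\E\,\Q'\sum_i|\omega_{(i+1)s}-\omega_{is}|^2\le C(t/s)s^{4/3}=Cts^{1/3}.
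\]
For the smallest such $s$, let $\osc_i$ be the oscillation of $\omega$ in the $i$-th block. For small $c$ we have $\E Z_{0,t}(0,0;\exp(c\sum\osc_i^2))\le e^{Ct}$, so Jensen's inequality gives $\E\,\Q'\sum\osc_i^2\le Ct$. By dyadic chaining,
\[
\E\,\Q'\sup|\omega|\le C\sum_j\big(t(2^{-j}t)^{1/3}\big)^{1/2}+Ct^{1/2}\le Ct^{2/3}.
\]

\step{Step 2: Tubes.}
Let $U_t=Z_{0,t}(0,0;1\{\sup|\omega|<\kappa t^{2/3}\})$. By (L2), $\PP(\zeta_t\ge3t^{1/3})\ge2c_0>0$ for large $t$. By Step 1 we can choose $\kappa$ so that $U_t\ge e^{\zeta_t}/2$ with probability at least $1-c_0$. Then $\PP(\log U_t\ge2t^{1/3})\ge c_0$ for large $t$. With $\lambda=\log(1/c_0)$ and $q=\lambda t^{-1/3}$, this gives
\begin{equation}\label{tube}
\Phi_q(U_t)\ge t^{1/3}\qquad\text{for large }t .
\end{equation}
Also $\Phi_{2q}(U_t)\le Ct^{1/3}$ by (L2). Lemma \ref{lem:chen} with exponents $(0,q,2q)$ yields $\Phi_0(U_t)\ge-Ct^{1/3}$. For $t$ in a compact subset of $[\frac14,\infty)$, the same bound follows with exponents $(0,1,2)$. By (L1), for $t\ge\frac14$ and $y,y'\ge\kappa t^{2/3}$,
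\begin{equation}\label{tube2}
\Phi_0(D_{0,t}(y,y'))\ge-Ct^{1/3}-(y-y')^2/2t .
\end{equation}

\step{Step 3: Proof of (i).}
Let $n\ge0$ be maximal with $3\cdot2^n-2\le t$, and put $y_j=z+\kappa(2^{2j/3}-1)\ge\kappa2^{2j/3}$. Go from $y_j$ to $y_{j+1}$ in time $2^j$, for $0\le j<n$. Do the same backwards in time from $z'$. The remaining time lies in $[2^n,4\cdot2^n)$. Split it into four equal pieces and move along a straight line. Let every intermediate point $y$ range over $[y,y+1]$, and apply \eqref{concat} and \eqref{tube2}. The total cost is at most $C\sum_{j\le n}2^{j/3}+C(z-z')^2/t$.

\step{Step 4: Proof of (ii).}
Fix an integer $n$, and let $t=\tau/(n+2)$ and $q=\lambda t^{-1/3}$. Go from $J_1$ to height $\kappa t^{2/3}$ in time $t$, follow $n$ tubes, and return in time $t$. By (i), \eqref{tube}, \eqref{concat} and $\Phi_q\ge\Phi_0$,
\[
\Phi_q(\sA(\tau))\ge(n-C)t^{1/3}-n,
\]
where $C$ does not depend on $n$. Choose $n$ so that this exceeds $\tau^{1/3}+q^{-1}\log2$ for all large $\tau$. Then $\E\sA(\tau)^q\ge2e^{q\tau^{1/3}}$. On the other hand, $\E\sA(\tau)^{2q}$ is bounded, by Lemma \ref{lem:cg} with one block and $\phi=0$. The Paley--Zygmund inequality proves (ii) for large $\tau$. For the finitely many remaining values, $\sA(\tau)>0$ almost surely by Lemma \ref{lem:chen}, and we enlarge $C$.
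\end{proof}

\section{The Lyapunov exponent of a graph with three rays}\label{sec:gap}

Recall that $1/24$ has been added to the potential. The inequality in Theorem \ref{thm:graph} then takes the following form.

\begin{prop}\label{prop:gap}
Under the assumptions of Theorem \ref{thm:graph}, $\gamma>0$.
\end{prop}

\begin{proof}
Let $\cR_1,\cR_2,\cR_3$ be three open rays of $\G$, and write $Z^\G$ for the kernel of $\G$. We place $J_1=[\kappa,\kappa+1]$ and $J_2=[\kappa+2,\kappa+3]$ on $\cR_3$. Let $T$, $\Q$ and $\cU$ be as in Lemma \ref{lem:ref}.

\step{Step 1: An upper bound.}
For $z\in J_1$ and $x$ on one of the three rays,
\[
\E\log Z^\G_{0,T}(z,x)\ge-\ell(x),\qquad\ell(x):=C(T^{1/3}+|x|^2/T).
\]
Indeed, go in one time unit to height $\kappa$ on the ray of $x$. Then stay on this ray until time $T-1$, ending at height $|x|+\kappa$, and make a last unit step. Lemmas \ref{lem:local} and \ref{lem:half}(i), with \eqref{concat}, give the bound. Define
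\[
\mathcal Z=\iint_{(\cR_1\cup\cR_2\cup\cR_3)^2}e^{-\ell(x)}Z^\G_{0,T}(x,y)e^{-\ell(y)}\,dx\,dy .
\]
Apply \eqref{jensen} to the noise in $[-T,0]$ and $[T,2T]$, and use \eqref{gamma} with $S=J_1$. We get
\begin{equation}\label{upper}
\E\log\mathcal Z\le\E F_{-T,2T}\le3T\gamma+C .
\end{equation}

\step{Step 2: Coupling with the line.}
Fix an integer $a$ with $|a|\le MT^{2/3}$. The constant $M$ is chosen in Step 6, and other constants may depend on it until then. Identify $\cR_1$ with $(a,\infty)$ and $\cR_2$ with $(-\infty,a)$, and use the noise of the line on these rays. The rest of $\G$ carries an independent noise $W'$, and $\E'$ denotes expectation over $W'$. The law of $\mathcal Z$ does not depend on $a$. Each interval $I_i=[i,i+1]$ is now also a unit interval of $\cR_1$ or $\cR_2$.

For a path $\omega$ on the line, let
\[
N=N_a=\{n\in\{0,\dots,T-1\}:\ a\in\omega([n,n+1])\}.
\]
The \emph{skeleton} $\sk$ of $\omega$ consists of $N$ and of the integers $\lfloor\omega_m\rfloor$ at the times $m\in N\cup(N+1)\cup\{0,T\}$. It takes countably many values. We write $j=j(\sk)=\lfloor\omega_T\rfloor$.

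Removing the intervals $(n,n+1)$, $n\in N$, from $[0,T]$ leaves $|N|+1$ closed intervals, which we call \emph{gaps}. A gap $e=[m,m']$ has length $\tau_e\ge0$. If $\tau_e>0$, let $\sD_e$ be the kernel of paths avoiding $a$ during $e$, integrated over the two unit intervals prescribed by $\sk$ at times $m$ and $m'$. This is the same random variable on the line and on $\G$. If $\tau_e=0$, set $\sD_e=1$.

For $n\in N$, let $I$ and $I'$ be the unit intervals prescribed at times $n$ and $n+1$. Set $\Psi^0_n=\sup_{I\times I'}|\log Z_{n,n+1}|$. Let $\Psi_n$ be the sum of $\Psi_n^0$ and of the suprema of $|\log Z^\G|$ over the following four half-steps:
\begin{itemize}
\item between $I$ at time $n$ and $J_1\cup J_2$ at time $n\pm\frac12$;
\item between $I'$ at time $n+1$ and $J_1\cup J_2$ at time $n+1\pm\frac12$.
\end{itemize}
Half-steps outside $[0,T]$ are omitted. From the definition of $\Q$,
\begin{equation}\label{skel}
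\Q(\sk)\,\cU\le\exp\Big(\sup_{I_j}|\bb|+\sum_{n\in N}\Psi^0_n\Big)\prod_e\sD_e .
\end{equation}

\step{Step 3: Rerouting through the third ray.}
Take a skeleton with $\Q(\sk)>0$, and mark some of its gaps of positive length. Consider the paths on $\G$ with the following properties.
\begin{itemize}
\item For $n\in N$, the path is in the prescribed intervals at times $n$ and $n+1$, and in $J_2$ at time $n+\frac12$.
\item During an unmarked gap, the path stays in its ray and joins the prescribed intervals.
\item During a marked gap $[m,m']$, the path is in $J_1$ at times $m^+$ and $m'^-$, and stays in $\cR_3$ in between. Here $m^+=m+\frac12$ if $m>0$, and $m^+=0$ if $m=0$. Similarly $m'^-=m'-\frac12$ if $m'<T$, and $m'^-=T$ if $m'=T$.
\end{itemize}
For a fixed value of $j$, these families of paths are disjoint, up to null sets. Indeed, $n\in N$ exactly when the path is in $\cR_1\cup\cR_2$ at times $n$ and $n+1$ and in $J_2$ at time $n+\frac12$. The rest of the skeleton and the marks can then be read off.

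Let $\sA_e$ be the weight of the passage from $J_1$ to $J_1$ in a marked gap. It depends only on $W'$ and has the law of $\sA(m'^--m^+)$. Set $\sA_e=0$ if $\tau_e=0$. Sum over the marks and over the skeletons with a given $j$. Then average over $j$ with weights proportional to $(1+|j|)^{-2}$. This gives
\[
\mathcal Z\ge\sum_\sk e^{Y(\sk)},\qquad Y(\sk)=\sum_e\log(\sD_e+\sA_e)-\sum_{n\in N}\Psi_n-C(T^{1/3}+j^2/T).
\]

\step{Step 4: The entropy inequality.}
By Lemma \ref{lem:half}(ii), with probability at least $\theta$ we have $\log\sA_e\ge\tau_e^{1/3}-C$. Hence
\[
\E'\log(\sD_e+\sA_e)\ge(1-\theta)\log\sD_e+\theta(\tau_e^{1/3}-C).
\]
This also holds when $\tau_e=0$. Summing over gaps and using \eqref{skel}, we find
\[
\E'Y(\sk)\ge(1-\theta)\big(\log\Q(\sk)+\log\cU\big)+G(\sk),
\]
where
\[
G(\sk)=\theta\sum_e\tau_e^{1/3}-C\sum_{n\in N}(1+\E'\Psi_n)-\sup_{I_j}|\bb|-C(T^{1/3}+j^2/T).
\]
Now use \eqref{jensen}, the inequality $\Q(\sk)^{1-\theta}\ge\Q(\sk)$, and Jensen's inequality under $\Q$:
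\[
\E'\log\mathcal Z\ge(1-\theta)\log\cU+\log\sum_\sk\Q(\sk)^{1-\theta}e^{G(\sk)}\ge(1-\theta)\log\cU+\Q[G].
\]
The weights $\sD_e$, which are biased by the choice of the polymer, have disappeared. By Lemma \ref{lem:ref}(i),
\begin{equation}\label{lower}
\E\log\mathcal Z\ge\theta\,\Eb\sum_e\tau_e^{1/3}-C\,\Eb\sum_{n\in N_a}(1+\Psi_n)-CT^{1/3}.
\end{equation}

\step{Step 5: The cost of the junction.}
Write $\Psi_n(a,i,i')$ for the value of $\Psi_n$ when $I=I_i$ and $I'=I_{i'}$. By Lemma \ref{lem:local}, $\|\Psi_n(a,i,i')\|_8\le C(1+|a-i|+|a-i'|)^2$. Therefore
\[
\Theta(x)=\sum_{a,i,i'\in\mathbb Z}\frac{1+\Psi_n(a,i,i')}{(1+|a-x|+|i-x|+|i'-x|)^6}
\]
is bounded in $L^8$, uniformly in $x$. It depends only on $W'$ and on the noise of the line in the window $[t,t+h]=[n-1,n+2]\cap[0,T]$. We have
\[
\sum_a1_{n\in N_a}(1+\Psi_n)\le C(1+\osc)^6\,\Theta(\omega_t).
\]
By Lemma \ref{lem:ref}(iii) and the Cauchy--Schwarz inequality,
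\begin{equation}\label{cost}
\sum_a\Eb\sum_{n\in N_a}(1+\Psi_n)\le CT .
\end{equation}

\step{Step 6: The gain from all scales.}
For $s\le T$ a power of two, let $\mathcal N_s(a)$ be the number of blocks $[is,(i+1)s)$ which meet $N_a$. Let $d_1,d_2,\dots$ be the spacings between consecutive points of $N_a$. Each of them equals $\tau_e+1$ for a different gap $e$.

The set $\bigcup_{n\in N_a}[n,n+s)$ has length at most $s+\sum_l\min(d_l,s)$. Its length is also at least $s\mathcal N_s(a)/2$, as one sees by using only even or only odd blocks. Since $\sum_ss^{1/3}\min(d/s,1)\le Cd^{1/3}$ when $s$ runs over powers of two,
\begin{equation}\label{scales}
\sum_{s\le T}s^{1/3}\mathcal N_s(a)\le C\Big(T^{1/3}+|N_a|+\sum_e\tau_e^{1/3}\Big).
\end{equation}
On the other hand, every integer $a$ between $\omega_{is}$ and $\omega_{(i+1)s}$ is visited in the $i$-th block. With $w=\varepsilon s^{2/3}\le T^{2/3}$, it follows that
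\[
\sum_{|a|\le MT^{2/3}}\mathcal N_s(a)\ge\sum_i\Big(\min(|\omega_{(i+1)s}-\omega_{is}|,w)-1-w\,1\{|\omega_{is}|>(M-1)T^{2/3}\}\Big).
\]
By Lemma \ref{lem:ref}(i) and (ii), we can fix $M$ so that the right-hand side has expectation at least $cTs^{-1/3}$ whenever $C\le s\le T/C$. Insert this into \eqref{scales} and use \eqref{cost}:
\begin{equation}\label{gain}
\sum_{|a|\le MT^{2/3}}\Eb\sum_e\tau_e^{1/3}\ge cT\log T-CT .
\end{equation}

\step{Step 7: Conclusion.}
Sum \eqref{lower} over $|a|\le MT^{2/3}$. By \eqref{cost} and \eqref{gain},
\[
\E\log\mathcal Z\ge cT^{1/3}\log T\qquad\text{for large }T .
\]
This contradicts \eqref{upper} unless $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
Rescale to $\beta=1$, which dilates $U$ by the factor $\beta^2$, and keep the added constant $1/24$. If $U$ is an interval, then $u$ is bounded by the solution on the line. By (L1) and Lemma \ref{lem:cg}, the logarithm of the latter has mean at most $Ct^{1/3}$.

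Suppose now that $U$ contains a vertex of degree $k\ge3$. On the star with $k$ rays, let $Z^R$ be the kernel killed at distance $R$ from the center. Fix a unit interval $J$, and put $e_R(n)=\int_J\int_J\E\log Z^R_{0,n}$. For large $R$ this is finite by Lemma \ref{lem:chen}, and it increases to $e_\infty(n)$ as $R\to\infty$. By Proposition \ref{prop:gap}, there are $n,R$ with $e_R(n)>0$. By Jensen's inequality, $e_R(ln)\ge l\,e_R(n)$.

For large $\beta$, the dilated domain contains the truncated star. Joining $J$ to $x$ in a time between $1$ and $n+1$ costs a constant, by Lemma \ref{lem:chen} and the positivity of the Dirichlet heat kernel. Hence $\liminf_tt^{-1}\E\log u(t,x)\ge e_R(n)/n$, and this bound does not depend on $\beta$.
\end{proof}

\begin{remark}\label{rem:moments}
Integer moments move in the opposite direction. On the star with $k$ rays and center $o$, with $V=0$ and $u_0=1$, the moment $\E u(t,o)^m$ is nonincreasing in $k$. To see this, condition on the noise in finitely many space-time cells, the same on each ray. Given the distances of $m$ independent paths to $o$, their excursions $e$ have independent uniform labels $l_e\in\{1,\dots,k\}$. The moment is the expectation of $\exp\sum c_{ee'}1\{l_e=l_{e'}\}$, where the $c_{ee'}\ge0$ depend only on these distances. Expanding the exponential gives nonnegative multiples of nonpositive powers of $k$. Then refine the cells.
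\end{remark}

\section{Localization and Gaussian fluctuations}\label{sec:pin}

We return to a general space satisfying Assumption \ref{ass}, with $V$ bounded.

\begin{thm}\label{thm:criterion}
Let $K$ be compact, and let $D$ be the kernel of paths avoiding $K$. Suppose that there are $\gamma'<\gamma$, $q\in(0,1]$ and $C$ such that
\begin{equation}\label{H}
\E\Big(\int_{B(x,1)}\int_XD_{0,t}\Big)^q\le Ce^{q\gamma't}\qquad\text{for all }x\in X,\ t\ge0 .
\end{equation}
Then the model is pinned.
\end{thm}

\begin{proof}
Add a constant to $V$ so that $\gamma'=0$, and write $\gamma=4\delta>0$. Let $S=\{y:d(y,K)\le L\}$. We take $L$ so large that $\mu(S)\ge1$, $x\in S$ and $\int_Su_0>0$. A \emph{grid} is a sequence of times $t_0<t_1<\cdots$ with spacings in $[1,2]$. Let $Z^{\rm out}_{ij}$ be the kernel on $[t_i,t_j]$ of paths which are outside $S$ at all grid times strictly between $t_i$ and $t_j$.

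\step{Step 1: Two moment bounds.}
We claim that for $L$ large and $q$ small,
\begin{equation}\label{two}
\E\Big(\iint\pi(dy)Z^{\rm out}_{ij}(y,z)\pi'(dz)\Big)^q\le Ce^{q\delta(t_j-t_i)},\qquad
\E\,\uZ_{t_i,t_j}^{-q}\le Ce^{-3q\delta(t_j-t_i)} .
\end{equation}
Here one of $\pi,\pi'$ is any probability measure on $S$, and the other is either such a measure or $\mu$.

By time reversal, assume that $\pi$ is a probability measure on $S$. Decompose according to the set $N$ of blocks, other than the first and the last, in which the path meets $K$. By Jensen's inequality, we may replace the kernels of the first block, of the last block and of the blocks in $N$ by their means. Let $\phi(z)=e^{-c\,d(z,K)}$ with $c$ small. The heat kernel bound and the strong Markov property give the following estimates.
\begin{itemize}
\item The first block contributes at most $C_L\phi(z)$, where $z$ is its endpoint.
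\item A block in $N$ contributes at most $\eta_L\phi(z)$, where $\eta_L\to0$ as $L\to\infty$.
\item The last block, integrated against $\pi'$, contributes at most $C$.
\end{itemize}
What remains is a product of $|N|+1$ independent factors $\iint\phi(y)D(y,z)\mu(dy)\mu(dz)$. Cover $X$ by unit balls and use \eqref{H}. Each factor has $q$-th moment at most $C_1$, where $C_1$ does not depend on $L$. Summing over $N$ gives the bound $C_L(1+C_1\eta_L^q)^{j-i}$. This proves the first estimate for large $L$, and it persists when $q$ is decreased.

Next choose $n$ with $\E\log\uZ_{0,n}>3\delta n$. By Lemma \ref{lem:local}, $\E\uZ_{0,n}^{-q}\le e^{-3q\delta n}$ for small $q$. Supermultiplicativity gives the second estimate.

\step{Step 2: Approximate factorization.}
Take a grid $0=t_0<\dots<t_n=t$ and a probability measure $\pi$ on $S$. Set
\[
\cU=\int u(t,z)\pi(dz),\qquad\cU_i^-=\int_Su(t_i,y)\mu(dy),\qquad\cU_j^+=\int_S\mu(dy)\int Z_{t_j,t}(y,z)\pi(dz),
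\]
with $\cU_n^+=1$. We claim that, uniformly in the grid and in $0\le m<n$,
\begin{equation}\label{factor}
\big\|\log\cU-\log\cU_m^--\log\cU_{m+1}^+\big\|_2\le C .
\end{equation}
One direction follows from $\cU\ge\cU_m^-\uZ_{t_m,t_{m+1}}\cU_{m+1}^+$ and Lemma \ref{lem:local}.

For the other, let $t_i$ be the last grid time up to $t_m$ at which the path is in $S$, and put $i=0$ if there is none. Let $t_j$ be the first grid time after $t_m$ at which it is in $S$. This decomposes
\[
\cU=\sum_{i\le m<j}\cU_i^-H_{ij}\,\cU_j^+ .
\]
Condition on the noise outside $[t_i,t_j]$. For $i>0$, $H_{ij}$ is then an integral as in \eqref{two}. For $i=0$, it is bounded by such an integral plus a constant times another one. Moreover $\cU_m^-\ge\cU_i^-\uZ_{t_i,t_m}$ and $\cU_{m+1}^+\ge\uZ_{t_{m+1},t_j}\cU_j^+$. By \eqref{two} and the Cauchy--Schwarz inequality,
\[
\E\Big(\frac{\cU}{\cU_m^-\cU_{m+1}^+}\Big)^{q/2}\le\sum_{i\le m<j}\E\Big(\frac{H_{ij}}{\uZ_{t_i,t_m}\uZ_{t_{m+1},t_j}}\Big)^{q/2}\le C\sum_{i\le m<j}e^{-q\delta(t_j-t_i)}\le C .
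\]
This proves \eqref{factor}.

\step{Step 3: Localization.}
Let $1\le r\le t-1$. Take $\pi=\delta_x$ and a grid with $t_m=r$. Let $H_{ij}^R$ be the part of $H_{ij}$ coming from paths with $d(\omega_r,S)>R$. Since $\cU\ge\cU_i^-\uZ_{t_i,t_j}\cU_j^+$,
\[
\Q_{t,x}(d(\omega_r,S)>R)\le\sum_{i<m<j}\min\big(1,H^R_{ij}/\uZ_{t_i,t_j}\big).
\]
The heat kernel bound gives $\E H^R_{ij}\le Ce^{C(j-i)-R}$. Together with \eqref{two}, this bounds the expectation of the $(i,j)$ term by $C\min(e^{-c(j-i)},e^{C(j-i)-qR/2})$. The sum is at most $Ce^{-c'R}$.

\step{Step 4: The central limit theorem.}
Use \eqref{factor} at the first and then at the last step of the grid $0,1,\dots,n,t$, where $n=\lfloor t\rfloor-1$. This gives $\|\log u(t,x)-F_{1,n}\|_2\le C$, so it suffices to study $F$. For integers $a<b$ put $G_{a,b}=F_{a,b-1}$. Taking $u_0=1_S$ and $\pi$ uniform on $S$ in \eqref{factor}, we get
\[
\|G_{a,c}-G_{a,b}-G_{b,c}\|_2\le C\qquad(a<b<c).
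\]
This error depends only on the noise in $[a,c]$. In particular, $\E G_{0,n}=\gamma n+O(1)$.

Write $\tilde G=G-\E G$ and fix $b$. Split $[0,lb]$ into $l$ blocks of length $b$ by repeated halving. The centered errors at a given depth are independent, so their total has $L^2$ norm at most $C\sqrt l$. Hence
\[
\limsup_{n\to\infty}n^{-1/2}\Big\|\tilde G_{0,n}-\sum_{i<\lfloor n/b\rfloor}\tilde G_{ib,(i+1)b}\Big\|_2\le Cb^{-1/2}.
\]
The summands are independent and identically distributed. Letting $b\to\infty$, we conclude that $n^{-1}\Var G_{0,n}$ converges to some $\sigma^2<\infty$, and that $n^{-1/2}\tilde G_{0,n}\Rightarrow\mathcal N(0,\sigma^2)$. The value of $\sigma$ is the same for all large $L$, hence for all $x$ and $u_0$.

\step{Step 5: Positivity of $\sigma$.}
Let $\Q$ be the polymer measure with partition function $e^{F_{0,n}}$. For $r\in[m+\frac14,m+\frac34]$ with $0\le m<n$,
\[
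\Q(\omega_r\in S)\ge\uZ_{m,r}\,\uZ_{r,m+1}\,e^{F_{0,m}+F_{m+1,n}-F_{0,n}} .
\]
The logarithm of the right-hand side has bounded mean, so $\E\,\Q(\omega_r\in S)\ge c$.

Now shift the noise by $\varepsilon1_{[0,n]\times S}$. By \eqref{gmc} and Jensen's inequality, $\E F_{0,n}$ increases by at least $c\varepsilon n/2$. By the Cameron--Martin formula, it increases by at most $(\Var F_{0,n})^{1/2}(e^{\varepsilon^2n\mu(S)}-1)^{1/2}$. Letting $\varepsilon\to0$ gives $\Var F_{0,n}\ge c^2n/4\mu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Use the normalization of Section \ref{sec:gap}, so that $\gamma>0$ by Proposition \ref{prop:gap}. Let $K$ be the complement of the open rays. On each ray, $D$ is bounded by a copy of the kernel of the line. Apply Lemma \ref{lem:cg} with $\lambda=\varepsilon=1$ and $\phi=0$, and use Jensen's inequality on the last incomplete block. For every $s\ge s_0$, this gives \eqref{H} with $q=s^{-1/3}$ and $\gamma'=C_0s^{-2/3}$, where $C_0$ does not depend on $s$. For large $s$ we have $\gamma'<\gamma$, and Theorem \ref{thm:criterion} applies.
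\end{proof}

\section{Bouquets of recurrent spaces}\label{sec:bouquet}

\begin{proof}[Proof of Theorem \ref{thm:bouquet}]
Here $V=0$, and no constant is added to it. All constants in Steps 1 and 2 depend only on those of Assumption \ref{ass}. The reduction to $\beta=1$ therefore does not affect $k_0$.

\step{Step 1: Decay on one copy.}
We follow the change of measure argument of \cite{Lacoin,KKN}. Let $r=s^{1/d_w}$. Partition $X$ into cells of diameter at most $r$, each containing a ball of radius $r/4$. For two cells $I,J$, set
\[
b(I,J)=\sup_\pi\E\Big(\int\pi(dx)\int_JZ_{0,s}(x,y)\mu(dy)\Big)^{1/2},
\]
where $\pi$ ranges over probability measures on $I$. By Jensen's inequality and \eqref{exit}, $b(I,J)\le Ce^{-c\,d(I,J)/r}$.

Next, let $U$ be the weight of the paths which stay in the $Rr$-neighborhood $I'$ of $I$. The other paths contribute at most $Ce^{-cR}$ to $b(I,J)$. Put
\[
\delta=(s\mu(I'))^{-1/2},\qquad f=\exp\big(-\delta W(1_{[0,s]\times I'})-\tfrac12\big).
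\]
Then $\E f^{-1}=e$, and $\E[fU]\le e^{-\delta s}$ by the Cameron--Martin formula. So $\E U^{1/2}\le e^{(1-\delta s)/2}$. Since $d_h<d_w$, we have $\delta s\to\infty$ as $s\to\infty$ for fixed $R$.

The number of cells within distance $R'r$ of $I$ is at most $C(1+R')^{d_h}$. Hence there is $s_1\ge1$ such that $\sup_I\sum_Jb(I,J)\le e^{-1}$ for $s=s_1$. Decomposing according to the cells visited at multiples of $s_1$, we obtain
\begin{equation}\label{decay}
\E\Big(\int_{B(x,1)}\int_XZ_{0,t}\Big)^{1/2}\le Ce^{-t/s_1}.
\end{equation}
Thus $\gamma(X)\le-2/s_1$. Moreover, \eqref{H} holds on $X^{(k)}$ with $K=\{o\}$, $q=\frac12$ and $\gamma'=-2/s_1$.

\step{Step 2: Averaging over the copies.}
Let $A=B(z,R)\subset X$ with $d(z,o)=2R$, and let $P^A$ be the semigroup killed outside $A$. By \eqref{exit}, $\langle1_A,P^A_{t_1}1_A\rangle\ge c\mu(A)$ for $t_1=c'R^{d_w}$. Jensen's inequality for the spectral measure then gives $\langle1_A,P_s^A1_A\rangle\ge\mu(A)c^{s/t_1}$ for $s\ge t_1$. Fix $R$ so large that this is at least $e^{-s/s_1}$.

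Let $\sD_i$ be the weight of the paths which stay in the $i$-th copy of $A$ during $[0,s]$, integrated over both endpoints. These variables are independent and identically distributed, with mean at least $e^{-s/s_1}$ and second moment at most $C_s$. By Lemma \ref{lem:chen} with exponents $(0,1,2)$,
\begin{equation}\label{average}
\E\log\frac1k\sum_{i=1}^k\sD_i\ge-\frac s{s_1}-1\qquad\text{for }k\ge k_0(s).
\end{equation}

Now let $x,y$ lie in any two copies of $A$. Let $U$ be the weight of the paths from $(0,x)$ to $(1,y)$ which visit $o$. By \eqref{bouquet} and \eqref{hit}, $\E U\ge c/k$. Sum the chaos kernels of $U$ over the copies containing the intermediate points. By the symmetry between copies after the first visit to $o$, the result is at most $1/k$ times the corresponding kernel on $X$. Hence $\E U^2\le C/k^2$. Lemma \ref{lem:chen} gives
\[
\E\log Z_{0,1}(x,y)\ge-\log k-C,
\]
with $C$ independent of $k$ and $s$.

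Consider the paths which alternately stay in one copy of $A$ for a time $s$ and make a free step of duration one. By \eqref{jensen}, we may replace the kernel of each free step by $e^{-C}/k$. The partition function then factorizes, and \eqref{average} yields
\[
(s+1)\,\gamma(X^{(k)})\ge-\frac s{s_1}-1-C\qquad\text{for }k\ge k_0(s).
\]
Fix $s$ large. Then $\gamma(X^{(k)})>-2/s_1\ge\gamma(X)$ for all $k\ge k_0(s)$. By Lemma \ref{lem:bouquet} and Step 1, Theorem \ref{thm:criterion} applies to $X^{(k)}$.
\end{proof}

\end{document}
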